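# Pre-compression and period-adding in wake-induced soft-impact oscillators: Complete, interrupted and finite cascades

Claude

*Autonomous unpublished manuscript*

**Abstract.** This article determines when a soft barrier produces a period-adding cascade in a wake-induced oscillator. The impact-free limit cycle is assumed to have a real dominant Floquet multiplier $\lambda$ and a positive impulse response, and both properties are proved for weak wake feedback. The barrier has arbitrary stiffness $k$ and pre-compression force $f$. A discontinuity mapping is derived with an error that is uniform in $k$ and $f$. It is governed by an explicit exponent $p$, which varies between $1/2$ and $3/2$ with the depth of impact. High-period windows occur where $p<(1-\lambda)/\lambda$. Where the inequality is reversed and the pre-compression is not too small, the motion is chaotic and has no periodic windows. Three kinds of cascade result. A firmly pre-compressed barrier gives a complete cascade for $\lambda<2/3$. A stiff, lightly pre-compressed barrier with $2/5<\lambda<2/3$ gives a cascade that is interrupted by chaos and then resumes. Without pre-compression the cascade is finite, with largest period $\log k/(2|\log\lambda|)+O(1)$, and it also runs backwards if $\lambda<2/5$. All results hold for the untruncated equations in any dimension.

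## 1 Introduction

Risers, heat-exchanger tubes and other slender structures undergoing vortex-induced vibration (VIV) often strike a nearby support. The support deforms during contact, and it may be installed with or without pre-compression. Its stiffness and pre-compression are therefore natural design parameters.

A standard low-order description of VIV couples a linear structure to a Van der Pol wake through the structural acceleration [1]. Chawla, Seth and Pakrashi [2] added a pre-compressed soft barrier to this model. Their simulations and circuit experiments show period-adding cascades with chaos between the periodic windows. They also found that the windows lose stability through the multiplier $-1$, and that a stiffer barrier moves them away from grazing. In their model the pre-compression is tied to the stiffness, and the evidence covers finitely many periods and stiffnesses.

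For rigid barriers, grazing produces a square-root singularity [3], whose cascades were described by Chin et al. [4]. Nordmark [5] obtained a one-dimensional limit map that depends on the dominant multiplier $\lambda$. It has periodic windows for $\lambda<2/3$, and these are separated by chaos for $1/4<\lambda<2/3$. Systems with many degrees of freedom were treated in [6, 7], and chaotic attractors of the planar normal form were established in [8, 9]. Recent work addresses resonant and weakly damped rigid impacts [10, 11].

For a fixed soft barrier, the singularity has exponent $1/2$ if the force jumps at contact and $3/2$ if it is continuous [12]. Molenaar et al. [13] found that compliance rescales the bifurcation parameter of the square-root map. Maps with a fixed general exponent were studied in [14]. These expansions are not uniform in the barrier parameters. The behaviour beyond their range has been explored by simulation and experiment [15, 16].

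In this article, one criterion for period-adding is proved for all stiffnesses and pre-compressions together. It contains the cascade of [2], and Nordmark's thresholds, as the case of constant exponent $1/2$. The uniform criterion and its consequences appear to be new: the interrupted cascade, its missing periods, the length of the finite cascade, and the threshold $2/5$.

Sec. 2 sets out the model and Sec. 3 states the results. Sec. 4 derives the discontinuity mapping. Sec. 5 proves the results by means of Floquet multipliers and Lyapunov exponents, and Sec. 6 concludes.

## 2 Mathematical model

In the dimensionless variables of [2], the displacement $y$ and wake variable $q$ satisfy

$$\ddot y=-\delta^2y-\zeta\dot y+Mq-F_c,\qquad \ddot q+q+\epsilon(q^2-1)\dot q=A\ddot y. \tag{1}$$

Here $\zeta=2\xi_1\delta+\gamma/\mu$ is the total damping, and $\delta$ is inversely proportional to the reduced velocity $U_r$. The contact force is

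$$F_c=\begin{cases}0,& y<\sigma,\\ f+k(y-\sigma)+2\xi_2\dot y,& y\ge\sigma,\end{cases} \tag{2}$$

with $k>0$, $f\ge0$ and $\xi_2$ fixed. The barrier of [2] has $k=\beta\delta^2$ and $f=k\sigma$. An unloaded spring has $f=0$.

With $\mathbf x=(y,\dot y,q,\dot q)$ and $\mathbf b=(0,1,0,A)$, Eq. (1) becomes

$$\dot{\mathbf x}=\mathbf F(\mathbf x)-F_c\,\mathbf b. \tag{3}$$

The analysis applies to any smooth system (3) in $\mathbb R^N$ with $\mathbf x=(y,v,\dots)$, $F_1=v$ and $\mathbf b=(0,1,\dots)$. Two hypotheses are imposed on the *free* system $\dot{\mathbf x}=\mathbf F(\mathbf x)$.

**(H1)** There is a periodic orbit of period $T$ on which $y$ attains its maximum $\sigma_g$ at a single point $\mathbf x_*$, where $\ddot y=-a<0$.

**(H2)** One nontrivial Floquet multiplier $\lambda\in(0,1)$ is simple, and the others have smaller modulus. If $\mathbf\Phi$ is the monodromy matrix at $\mathbf x_*$, the first component $g_j$ of $\mathbf\Phi^j\mathbf b$ is positive for all $j\ge1$, and $g=\lim g_j/\lambda^j>0$.

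The sign condition says that an impulse from the barrier lowers every later peak. It is the type of condition introduced in [6]. The next proposition is proved in Appendix A.

**Proposition 1.** *Let $\zeta>2\delta$, and let $\chi_1<\chi_2$ be the roots of $\chi^2-\zeta\chi+\delta^2=0$. Let the uncoupled Van der Pol cycle have period $T_0$ and nontrivial multiplier $e^{-\chi_0T_0}$. If $\chi_1<\chi_0$, then Eq. (1) satisfies (H1) and (H2) for all sufficiently small $AM$, and $\lambda\to e^{-\chi_1T_0}$ as $AM\to0$.*

The inequalities hold for all large $U_r$. Since $e^{-\chi_0T_0}\to0$ in the relaxation limit, the wake model realizes values of $\lambda$ in every subinterval of $(0,1)$.

Let $\nu=\sigma_g-\sigma>0$ be the distance past grazing. The *depth* $h$ of an impact is the amount by which the incoming free trajectory would overshoot $\sigma$. Define

$$\kappa=\frac a{a+f},\qquad s(h)=\frac{\sqrt{2ahk}}{a+f},\qquad J(h)=2\sqrt{2ah}\left(1-\kappa\frac{\arctan s}{s}\right). \tag{4}$$

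The function $J$ is the impulse that the undamped barrier gives to a unit mass with constant free deceleration $a$. Its local exponent $p$ and mean slope are

$$p(s)=\frac{hJ'(h)}{J(h)}=\frac12\,\frac{1-\kappa/(1+s^2)}{1-\kappa\arctan(s)/s},\qquad \frac{J(h)}h=\sqrt k\,Q(s),\qquad Q(s)=\frac{4\kappa(s-\kappa\arctan s)}{s^2}. \tag{5}$$

The critical exponent is $p_c=(1-\lambda)/\lambda$. It lies in $(1/2,3/2)$ exactly when $2/5<\lambda<2/3$. In that case set

$$H(s)=\frac{2p_c\arctan(s)/s-1/(1+s^2)}{2p_c-1},\qquad \kappa_*=\frac1{\max_sH(s)}. \tag{6}$$

**Lemma 2.**

1. *One has $1/2<p<3/2$ and $|d\log p/d\log h|<1$. In particular, $p/h$ decreases with $h$.*
2. *The exponent tends to $1/2$ as $s\to\infty$, and also as $s\to0$ if $f>0$. If $f=0$, it decreases strictly from $3/2$.*
3. *Let $2/5<\lambda<2/3$. If $\kappa<\kappa_*$, then $\sup p<p_c$. If $\kappa_*<\kappa<1$, there are $0<s_-<s_+$ such that $p>p_c$ on $(s_-,s_+)$ and $p<p_c$ outside $[s_-,s_+]$.*
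4. *If $f\ge a/8$, then $J$ is concave.*

The proof is in Appendix B.

## 3 Analytical results

All statements concern the near-grazing range

$$\nu^{3/2}\le\vartheta J(\nu), \tag{7}$$

where $\vartheta$ is a small constant independent of $k$ and $f$. For fixed $f>0$, or for $f=0$ and large $k$, this holds for all small $\nu$. In this range, Lemma 8 constructs a trapping region $\mathcal T$ that contains the state of the freely vibrating structure.

A P$n$ orbit closes after $n$ loops around the free cycle. It is *single-impact* if each period contains one contact and no tangency. The system is called *chaotic in $\mathcal T$* if both of the following hold:

- Every orbit in $\mathcal T$ that is never tangent to the barrier has a positive largest Lyapunov exponent. The excluded orbits have measure zero.
- Every periodic orbit in $\mathcal T$ is unstable.

**Theorem 3.** *Assume (H1) and (H2), and fix $\theta\in(0,1)$. There are constants $n_0$ and $K_0$, independent of $k$, $f$ and $\nu$, with the following properties.*

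*(a) Let $n\ge n_0$ and $h>0$ satisfy*

$$(1+\theta)J'(h)\le\frac1{g\lambda^n}\le(1-\theta)\,p_c\frac{J(h)}h. \tag{8}$$

*For $\nu=h+g\lambda^nJ(h)$, the region $\mathcal T$ contains an asymptotically stable single-impact P$n$ orbit whose depth is within $\theta h$ of $h$. One of its nontrivial multipliers is within $\theta$ of $-g\lambda^nJ'(h)$, and the others have modulus below $\theta$.*

*(b) Conversely, suppose that $\mathcal T$ contains a stable single-impact P$n$ orbit of depth $h$, with $n\ge n_0$. Then $|\nu-h-g\lambda^nJ(h)|\le\theta\nu$, and (8) holds with $\theta$ replaced by $-\theta$.*

*(c) If $1-\kappa\ge K_0\sqrt\nu$ and $p\big(s((1-\lambda)\nu)\big)\ge(1+\theta)p_c$, then the system is chaotic in $\mathcal T$.*

The hypotheses of (a) and of (c) each imply (7). The first inequality in (8) keeps the multiplier above $-1$, and the second makes loop $n-1$ miss the barrier. They are compatible only where $p<p_c$. Every $s$ with $p(s)<p_c$ satisfies (8) along a sequence $k\to\infty$, with $h/\nu$ as close to $1-\lambda$ as desired. The threshold in (c) is therefore sharp.

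Say that the period $n$ *occurs* if $\mathcal T$ contains a stable single-impact P$n$ orbit for some $\nu$. Put

$$n(s)=\frac{\log\big(g\,p_c\sqrt k\,Q(s)\big)}{|\log\lambda|}.$$

In the corollaries, $\theta>0$ is arbitrarily small and $n_0$ does not depend on $k$.

**Corollary 4 (complete and interrupted cascades).** *Fix $f>0$ and let $\lambda<2/3$.*

*(i) If $\lambda\le2/5$ or $\kappa<\kappa_*$, then every $n\ge n_0$ occurs, for every $k>0$.*

*(ii) If $\lambda>2/5$ and $\kappa>\kappa_*$, then for all large $k$ there are three regimes as $\nu$ decreases:*

- *every $n$ with $n_0\le n\le n(s_+)-\theta$ occurs, with $s>s_+$;*
- *the system is chaotic in $\mathcal T$ for every $\nu$ with $s_-+\theta\le s((1-\lambda)\nu)\le s_+-\theta$;*
- *every $n\ge n(s_-)+\theta$ occurs, with $s<s_-$.*

*If in addition $f\ge a/8$, no $n$ between $n(s_+)+\theta$ and $n(s_-)-\theta$ occurs.*

The length $n(s_-)-n(s_+)$ of the missing block is independent of $k$. It tends to infinity as $\lambda\uparrow2/3$, because then $s_-\to0$ and $s_+\to\infty$. Evaluating $H$ at $s=1$ gives $\kappa_*\le(4p_c-2)/(\pi p_c-1)$. For example, at $\lambda=0.6$ a sufficiently stiff barrier interrupts the cascade whenever $0<f<0.64\,a$.

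**Corollary 5 (finite and reversed cascades).** *Let $f=0$ and $\lambda<2/3$, and let $s_*$ solve $p(s_*)=\min(1,p_c)$. For all large $k$, every $n$ with $n_0\le n\le n(s_*)-\theta$ occurs, and no $n\ge n(s_*)+\theta$ occurs. If $\lambda<2/5$, each of these periods also occurs at a value $\nu\asymp k^{-2}\lambda^{-2n}$, so the period falls again as grazing is approached.*

**Corollary 6 (the barrier of [2]).** *Let $k=\beta\delta^2$, $f=k\sigma$ and $\sigma_g>0$, and put*

$$C_\beta=ag^2\left(\frac{\beta\delta^2\sigma_g}{a+\beta\delta^2\sigma_g}\right)^2.$$

*For every $\beta>0$ and $n\ge n_0$, a stable single-impact P$n$ orbit exists when*

$$6(1+\theta)\le\frac{\nu}{C_\beta\lambda^{2n}}\le\frac{8(1-\theta)(1-\lambda)}{\lambda^2}, \tag{9}$$

*and the system is chaotic in $\mathcal T$ when*

$$8(1+\theta)(1-\lambda)\le\frac{\nu}{C_\beta\lambda^{2n}}\le6(1-\theta). \tag{10}$$

For $1/4<\lambda<2/3$ these intervals alternate, which is the pattern reported in [2]. Since $C_\beta$ increases with $\beta$, a stiffer barrier moves the windows to lower $\sigma$. The end points agree with the limit map of [5], and the rescaling is of the kind found in [13]. Corollary 6 establishes them for the full equations, uniformly in $\beta$.

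## 4 Discontinuity mapping

From here on, $C$ and $c$ denote positive constants independent of $k$, $f$, $\nu$ and $n$.

Let $\Pi$ be the section $v=0$ near $\mathbf x_*$. Its points are written $X=\mathbf x-\mathbf x_*$, and $e(X)$ is the $y$-component of $X$. Let $\pi(\mathbf x)\in\Pi$ be the point where the free trajectory through $\mathbf x$ meets $\Pi$. Put $B(\mathbf x)=\pi'(\mathbf x)\mathbf b$ and $\hat b=B(\mathbf x_*)$.

Let $G$ be the free return map of $\Pi$, and let $L=G'(0)$. Since $\pi'\mathbf F=0$ and $F_1(\mathbf x_*)=0$, one has $e(L^j\hat b)=g_j$.

An incoming trajectory with $\pi(\mathbf x)=X$ has depth $h=\nu+e(X)$. Set $D(X)=X$ if $h\le0$. If $h>0$, let $D(X)$ be the image under $\pi$ of the state at which contact ends. By (H1) there is no other contact on that loop, so the exact return map is $G\circ D$. This is the usual construction [3, 12]. The uniformity of the following estimate is what is needed here.

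**Lemma 7.** *For $|X|$ and $h>0$ below a constant independent of $k$ and $f$,*

$$|D(X)-X+J(h)\hat b|\le CE\,J(h),\qquad \|D'(X)-I+J'(h)\,\hat b\,e\|\le CE\,J'(h), \tag{11}$$

*where $E=|X|+\sqrt h+h^{3/2}/J(h)$.*

*Proof.* Put $\rho=\sqrt h$ and $\bar v=\sqrt{2a}\,\rho$, and regard $X$ and $\rho$ as independent. Along the free trajectory through $X$,

$$y=\sigma_g+e(X)-\tfrac12t^2a(X,t),$$

with $a(X,t)$ smooth and $a(0,0)=a$. The entry time solves $t\sqrt{a(X,t)/2}=-\rho$. Hence the entry state $\mathbf x_{\rm in}$ is smooth in $(X,\rho)$, and the entry velocity is $\bar vV(X,\rho)$ with $V$ smooth and $V(0,0)=1$.

Introduce

$$\alpha=\frac1{1+s},\qquad \omega=1-\alpha,\qquad t_0=\frac{\bar v\alpha\kappa}a,$$

so that $kt_0^2=\omega^2$. During contact write $\mathbf x=\mathbf x_{\rm in}+\bar vZ$, $y-\sigma=\bar vt_0d$ and $t=t_{\rm in}+t_0\tau$. Eq. (3) becomes

$$Z_\tau=\frac{\alpha\kappa}a\mathbf F(\mathbf x_{\rm in}+\bar vZ)-\big[\alpha(1-\kappa)+\omega^2d+2\xi_2t_0d_\tau\big]\mathbf b,\qquad d_\tau=V+Z_2,$$

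with $Z(0)=0$ and $d(0)=0$. The barrier now enters only through $(\alpha,\kappa)$, which lies in the compact square $[0,1]^2$. The system is smooth in $(X,\rho,\alpha,\kappa)$, including at $\rho=0$.

At $(X,\rho)=(0,0)$ it gives $d_{\tau\tau}=-\alpha-\omega^2d$ with $d_\tau(0)=1$. The solution first returns to zero at

$$\tau_c=\frac2\omega\arctan\frac\omega\alpha,$$

with slope $-1$. This time is continuous on $0\le\alpha\le1$, with limits $\pi$ and $2$ at the ends. By compactness and the implicit function theorem, the exit time is smooth in all four variables for small $(X,\rho)$.

During contact, $\frac d{dt}\pi(\mathbf x)=-F_cB(\mathbf x)$. Integrate this identity, treating the damping term by parts:

$$D(X)-X=-m_1\int_0^{\tau_c}B\,d\tau-m_2\int_0^{\tau_c}d\,B\,d\tau+2\xi_2\bar v^2t_0\int_0^{\tau_c}d\,B'Z_\tau\,d\tau,$$

where $m_1=\bar v\alpha(1-\kappa)$ and $m_2=\bar v\omega^2$.

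At $(X,\rho)=(0,0)$, the first two integrals equal $\tau_c\hat b$ and $(\int d)\hat b$. Both scalar factors lie between positive constants. Integrating the equation for $d$ gives $\alpha\tau_c+\omega^2\int d=2$. With these limiting values,

$$m_1\tau_c+m_2\int d=\bar v(2-\kappa\alpha\tau_c)=J(h).$$

Thus $m_1+m_2\le CJ(h)$, and

$$\mathcal R:=D(X)-X+J(h)\hat b=m_1I_1+m_2I_2+\rho^3I_0.$$

The $I_i$ are smooth in $(X,\rho,\alpha,\kappa)$, and $I_1$ and $I_2$ vanish at $(X,\rho)=(0,0)$.

For fixed $k$ and $f$, one has $\rho\,\partial_\rho\alpha=-\alpha\omega$ and $|\rho\,\partial_\rho m_i|\le3m_i$. Therefore

$$|\mathcal R|+|\rho\,\partial_\rho\mathcal R|\le CE\,J(h),\qquad \|\partial_X\mathcal R\|\le C\big(J(h)+\rho^3\big).$$

Since $h=\nu+e(X)$, the total derivative of $\mathcal R$ is $\partial_X\mathcal R+(2h)^{-1}(\rho\,\partial_\rho\mathcal R)\,e$. The bound $J/h\le2J'$ from Lemma 2 now gives (11). ∎

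The free motion between impacts is considered next. By (H2), $L$ has right and left eigenvectors $u$ and $\ell$ for $\lambda$, with $e(u)=\ell(u)=1$ and $\ell(\hat b)=g$. Choose a norm $|\cdot|_*$ on $\ker\ell$ in which $L$ has norm below $\lambda$, and put

$$|X|=|\ell(X)|+|X-\ell(X)u|_*.$$

Then $\|L\|=\lambda$, $c\lambda^n\le g_n\le C\lambda^n$, and $L^n\hat b/(g\lambda^n)\to u$.

For small $Y$ there is a constant $\lambda_2<1$ with $|G^j(Y)|\le\lambda_2^j|Y|$. The quantities $\|G'(G^jY)-L\|$ therefore sum to $O(|Y|)$. Multiplying the Jacobians, and then integrating along the segment from $0$ to $Y$, gives

$$\|(G^n)'(Y)-L^n\|\le C\lambda^n|Y|,\qquad |G^n(Y)-L^nY|\le C\lambda^n|Y|^2 \tag{12}$$

for all $n\ge1$.

For small $\eta>0$, let $\mathcal C$ be the closed convex cone generated by the vectors $L_j\cdots L_1b'$ with $j\ge1$, $\|L_i-L\|\le\eta$ and $|b'-\hat b|\le\eta$.

**Lemma 8.** *There is $c_0>0$ such that $e(X)\ge c_0|X|$ on $\mathcal C$. Under (7), the set*

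$$\mathcal T=\{X\in-\mathcal C:\ |X|\le\nu/c_0+2|\hat b|J(\nu)\}$$

*contains $0$ and is mapped into itself by $G\circ D$. Every orbit in $\mathcal T$ has infinitely many impacts, each with $h\le\nu$ and $|X|\le\nu/c_0$. If an impact of depth $h$ is followed by the next after $n$ loops, then*

$$\lambda^{-n}\le C\big(1+J(h)/\nu\big). \tag{13}$$

*Proof.* Take a cone $|X-\ell(X)u|_*\le\eta'\ell(X)$ so narrow that $e(X)\ge|X|/2$ on it. Every matrix near $L$ maps this cone into itself, and some $L^{j_0}\hat b$ lies in its interior. For $1\le j\le j_0$, one has $e(L^j\hat b)=g_j>0$. Thus for small $\eta$ all generators satisfy $e(X)\ge c_0|X|$, and this inequality passes to sums and limits.

On $-\mathcal C$ one has $e(X)\le0$, so $h\le\nu$. An impact requires $|e(X)|<\nu$, and hence $|X|\le\nu/c_0$. Since $J(\nu)\le2\sqrt{2a\nu}$, condition (7) makes $\nu$ small. Since $p<3/2$, it also makes $h^{3/2}/J(h)$ small for all $h\le\nu$. Lemma 7 then gives $D(X)=X-J(h)b'$ with $b'$ close to $\hat b$.

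Also $G(Y)=L_YY$, where $L_Y=\int_0^1G'(tY)\,dt$ is close to $L$. Hence $G\circ D$ preserves $-\mathcal C$. It preserves the norm bound because $G$ contracts.

In free motion $X\to0$, so an impact always follows. If $n\ge2$, loop $n-1$ misses the barrier, and (12) gives

$$\nu\le C\lambda^{n-1}\big(\nu+J(h)\big).$$

This proves (13), which is trivial for $n=1$. ∎

When $J(\nu)/\nu$ is large, the whole ball $|X|\le c\nu$ enters $\mathcal T$ after one loop. Indeed, its points have $\nu/2\le h\le3\nu/2$, so $J(h)\le1.84J(\nu)$ and $D(X)=-J(h)b'$ with $b'$ close to $\hat b$.

## 5 Stability analysis

Let $K$ be large and suppose that $J(\nu)\ge K^2\nu$. The symbol $o(1)$ denotes a quantity that tends to zero as $K\to\infty$, uniformly in all other variables. Since $J(\nu)\le2\sqrt{2a\nu}$, the quantities $\nu$, $J(\nu)$ and $\nu^{3/2}/J(\nu)$ are all $o(1)$.

Consider an impact with $|X|\le C\nu$ and $h\le\nu$. It is called *deep* if $J(h)\ge K\nu$, and *shallow* otherwise. For a deep impact, (11) gives $D(X)=-J(h)(\hat b+o(1))$. Then (12) yields

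$$G^j(D(X))=-J(h)\big(L^j\hat b+o(1)\lambda^j\big),\qquad j\ge1. \tag{14}$$

In the same way, whenever $J'(h)\ge\sqrt K$,

$$(G^j\circ D)'(X)=-J'(h)\big(L^j\hat b\,e+o(1)\lambda^j\big),\qquad j\ge1. \tag{15}$$

This covers deep impacts, for which $J'\ge J/(2h)\ge K/2$.

Suppose that a deep impact is followed, after $n$ loops, by an impact of depth $h_+$. By (14), loop $j\le n$ has depth $\nu-g_jJ(h)(1+o(1))$. This is positive for $j=n$, which forces $n\to\infty$ with $K$. It is nonpositive for $j=n-1$. Therefore

$$\nu-h_+=g\lambda^nJ(h)(1+o(1))\ge(\lambda-o(1))\nu. \tag{16}$$

### 5.1 Floquet multipliers

*Proof of Theorem 3(a).* Put $m=g\lambda^nJ'(h)\le1/(1+\theta)$. From (8),

$$\frac\nu h=1+\frac mp\le3,\qquad g\lambda^nJ(h)=\nu-h\ge\frac{\lambda\nu}{1-\theta(1-\lambda)}. \tag{17}$$

Thus $J(\nu)/\nu\ge c\lambda^{-n}$, and one may take $K=c\lambda^{-n/2}$. All impacts with depth in $[\nu/4,\nu]$ are then deep.

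Consider $\Psi(Z)=\nu^{-1}G^n(D(\nu Z))$ on a small fixed ball about $Z_0=-(1-h/\nu)u$. By (14) and (15), $\Psi$ is within $o(1)$, in the $C^1$ norm, of

$$\Psi_0(Z)=-\frac{g\lambda^n}{\nu}J\big(\nu(1+e(Z))\big)\,u.$$

This map fixes $Z_0$ and has derivative $-m\,ue$ there. Its second derivative is uniformly bounded, because Lemma 2(1) gives $h^2|J''|\le CJ$. Since $0<m<1$, the matrix $I+m\,ue$ has a uniformly bounded inverse. The map

$$Z\mapsto(I+m\,ue)^{-1}\big(\Psi(Z)+m\,u\,e(Z)\big)$$

is therefore a contraction on a sufficiently small fixed ball, and it moves $Z_0$ by $o(1)$. Hence $\Psi$ has a fixed point $Z_0+o(1)$. Its Jacobian is $-m\,ue+o(1)$, which gives the stated multipliers and asymptotic stability.

It remains to check that the intermediate loops miss the barrier. By (H2),

$$\min_{1\le j<n}g_j/g_n\to1/\lambda\qquad(n\to\infty).$$

By (14) and (17), loop $j<n$ therefore has depth at most

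$$\nu-\frac{(1-o(1))\nu}{1-\theta(1-\lambda)}<0.$$

Finally, the fixed point has the form $G^n(-Jb')$ with $b'$ close to $\hat b$, and has norm $O(\nu)$. It therefore lies in $\mathcal T$. ∎

*Proof of Theorem 3(b).* By (13), $J(\nu)/\nu\ge c\lambda^{-n}$ for large $n$, so again one may take $K=c\lambda^{-n/2}$.

Suppose first that the impact is shallow. Since $p<3/2$,

$$K\nu>J(h)\ge(h/\nu)^{3/2}K^2\nu,$$

so $h\le K^{-2/3}\nu$ and $|X|\ge c\nu$. Periodicity gives $|X|\le\lambda_2\big(|X|+2|\hat b|J(h)\big)$, so $|X|\le CJ(h)$. Then (12) gives $c\nu\le|X|\le C\lambda^nJ(h)$, and hence

$$\lambda^nJ'(h)\ge c\nu/h\ge cK^{2/3}.$$

By (15), the Jacobian of the orbit has trace $-g_nJ'(h)(1+o(1))$. This is large in modulus, so the orbit is unstable.

A stable orbit therefore has a deep impact. Eq. (16) with $h_+=h$ gives the estimate for $\nu$, and also

$$g\lambda^nJ(h)/h\ge(1-o(1))/p_c.$$

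By (15), the Jacobian is $-g\lambda^nJ'(h)(ue+o(1))$. Stability therefore requires $g\lambda^nJ'(h)\le1+o(1)$. ∎

### 5.2 Lyapunov exponents

*Proof of Theorem 3(c).* Put $K^2=(1-\kappa)\sqrt{2a/\nu}$, which is large when $K_0$ is. For $0<h\le\nu$, Eq. (4) gives

$$J'(h)\ge\frac{J(h)}{2h}\ge K^2.$$

Thus $J(\nu)\ge K^2\nu$, and (15) holds at every impact.

The proof uses an invariant cone of tangent vectors. Let $W\in\pm\mathcal C$. Free loops preserve $\pm\mathcal C$. At an impact, (11) and $|W|\le|e(W)|/c_0$ give

$$D'(X)W=-J'(h)\,e(W)\,(\hat b+o(1)),$$

and $G'$ maps this vector back into $\pm\mathcal C$. From one impact to the next, $n$ loops later, $|e(W)|$ is therefore multiplied by

$$\phi=g_nJ'(h)(1+o(1)).$$

Three lower bounds hold.

1. *At a shallow impact*, (13) gives $g_n\ge c/K$. Hence $\phi\ge cK$.
2. *At a deep impact*, (16) gives
$$\phi=\frac{p(s(h))\,(\nu-h_+)}h(1+o(1))\ge(\lambda-o(1))\,\nu\,\frac{p(s(h))}h\ge\frac\lambda4.$$
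3. *At a deep impact preceded by a deep impact*, (16) also gives $h\le(1-\lambda+o(1))\nu$. By Lemma 2(1) and the second bound,
$$\phi\ge(1-o(1))\,\frac{p\big(s((1-\lambda)\nu)\big)}{p_c}\ge1+\frac\theta2.$$

Pair each deep impact that follows a shallow one with that shallow impact. For large $K$ their product is at least $cK\lambda/4\ge(1+\theta/2)^2$. The growth over $i$ consecutive impacts is therefore at least $c(1+\theta/2)^i$.

By (13), successive impacts are at most $C\log(J(\nu)/\nu)$ loops apart, and each loop takes time $T+o(1)$. The largest Lyapunov exponent is thus at least

$$\frac{c\,\theta}{\log(J(\nu)/\nu)}>0.$$

Away from the hyperplane $h=0$, the return map is a local diffeomorphism, being composed of transversal passages of smooth flows. The preimages of this hyperplane therefore have measure zero.

Periodic orbits without tangencies are unstable by the above. For a periodic orbit with tangencies, take a neighbouring orbit displaced by a small $W\in\pm\mathcal C$. Away from the tangencies, integrating the derivative estimates along the segment between the two orbits shows that $W$ obeys the same bounds as a tangent vector. At a tangency there are two cases.

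- If $e(W)\le0$, neither orbit is struck, and the loop counts as free.
- If $e(W)>0$, then (11) gives $D(X+W)-D(X)=-J(e(W))(\hat b+o(1))$, with $J(e(W))\ge K^2e(W)$. The loop counts as a shallow impact.

The three lower bounds remain valid, so $W$ grows until it leaves a fixed neighbourhood of zero. The orbit is unstable. ∎

### 5.3 Structure of the cascade

*Proof of Corollaries 4 and 5.* Let $I$ be an interval of $s$ with $\sup_Ip<p_c$. Choose $\theta'>0$ so small that $(1+\theta')\sup_Ip\le(1-\theta')p_c$. Every solution $s\in I$ of

$$(1-\theta')\,p_c\sqrt k\,Q(s)=\frac1{g\lambda^n} \tag{18}$$

then satisfies (8) with tolerance $\theta'$.

The function $Q$ is continuous and tends to $0$ as $s\to\infty$. As $s\to0$, it tends to $\infty$ if $f>0$, and $Q\sim4s/3$ if $f=0$. The existence claims now follow from Lemma 2, Theorem 3(a) and the intermediate value theorem, with $\theta'$ and $\theta''$ small:

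- For Corollary 4(i), take $I=(0,\infty)$.
- For Corollary 4(ii), take $I=[s_++\theta'',\infty)$ and $I=(0,s_--\theta'']$.
- For the first claim of Corollary 5, take $I=[s_*+\theta'',\infty)$.
- For the reversed cascade, $p_c>3/2$, so take $I=(0,s_*]$. There $Q\asymp s$, so (18) gives $s\asymp\lambda^{-n}/\sqrt k$ and $\nu\asymp h\asymp k^{-2}\lambda^{-2n}$.

In the middle regime of Corollary 4(ii), $\nu\asymp1/k$, so Theorem 3(c) applies for large $k$.

For the non-existence claims, apply Theorem 3(b) with a tolerance tending to zero. A stable orbit then satisfies, up to factors tending to one,

$$p\le p_c,\qquad J'(h)\le\frac1{g\lambda^n}\le p_c\sqrt k\,Q(s).$$

If $f\ge a/8$, both $J'$ and $Q$ decrease, by Lemma 2(4). In the limit, $s\ge s_+$ then gives $n\le n(s_+)$. Likewise $s\le s_-$ gives $J'\ge p_c\sqrt k\,Q(s_-)$, and hence $n\ge n(s_-)$.

If $f=0$, then $d\log Q/d\log h=p-1$ and $p$ is strictly decreasing. The maximum of $Q$ on $\{p\le p_c\}$ is therefore $Q(s_*)$, which gives $n\le n(s_*)$ in the limit. ∎

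*Proof of Corollary 6.* Both (9) and (10) imply $\nu\le C\lambda^{2n}$ and $(1-\kappa)/\sqrt\nu\ge c\lambda^{-n}$. With $f=k\sigma$,

$$\frac{\kappa s^2}{1-\kappa}=\frac{2a^2h}{(a+f)^2\sigma}\le\frac{2h}\sigma.$$

Hence, uniformly in $\beta$ and $h\le\nu$,

$$p=\tfrac12+O(\nu),\qquad g\lambda^nJ(h)=w_n\sqrt h\,(1+O(\nu)),\qquad w_n^2=8C_\beta\lambda^{2n}.$$

To leading order, (8) reads $w_n/2<\sqrt h<p_cw_n$, with $\nu=h+w_n\sqrt h$. This is equivalent to

$$\tfrac34w_n^2<\nu<(1-\lambda)\lambda^{-2}w_n^2.$$

The margins in (9) therefore allow Theorem 3(a) to be applied.

For (10), the proof in Sec. 5.2 is repeated with a different third bound. A deep impact preceded by a deep impact has $h\le(1-\lambda+o(1))\nu$. Since $\nu\ge(1+\theta)(1-\lambda)w_n^2$, Eq. (14) shows that the next impact comes within $n$ loops.

Consider two consecutive impacts of this kind, with depths $h$ and $h_+$, and return times $n',n''\le n$. Up to factors $1+o(1)$, Eq. (16) gives

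$$\phi=\frac{w_{n'}^2}{2(\nu-h_+)},\qquad \phi_+=\frac{w_{n''}}{2\sqrt{h_+}}.$$

Since $(\nu-h_+)\sqrt{h_+}\le2\nu^{3/2}/(3\sqrt3)$,

$$\phi\,\phi_+\ge(1-o(1))\left(\frac{3w_n^2}{4\nu}\right)^{3/2}\ge1+\theta.$$

Each run of deep impacts contains at most two unpaired factors, each at least $\lambda/4$. The adjacent shallow factor $cK$ absorbs them, and the rest of the proof is unchanged. ∎

## 6 Conclusions

Period-adding at a soft barrier is decided by comparing the explicit exponent $p$ with $(1-\lambda)/\lambda$. The barrier of [2] is so strongly pre-compressed that $p$ stays near $1/2$, and for $\lambda<2/3$ its cascade is complete at every stiffness. For a stiff barrier with $2/5<\lambda<2/3$, lowering the pre-compression opens an interval of chaos, which can remove a block of periods. Removing the pre-compression leaves a finite cascade, which also runs backwards when $\lambda<2/5$.

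The results have three limitations. First, (H1) and (H2) are proved for the wake model only when $AM$ is small. At the value $AM\approx0.5$ used in [2], they remain hypotheses on the impact-free cycle. Second, the theorem concerns high periods and a real dominant multiplier, so it does not address the P1–P2 coexistence or the short cascade near $U_r=3.7$ reported there. Third, chaos is not asserted for $f=0$, where very shallow impacts need not expand perturbations.

## Appendix A Proof of Proposition 1

Put $y=M\hat y$. The free system then depends on $A$ and $M$ only through $AM$. The number $g_j$ becomes the $\hat y$-response to the perturbation $(0,1,0,AM)$.

At $AM=0$ the Van der Pol cycle drives the stable equation

$$\Big(\frac d{dt}+\chi_1\Big)\Big(\frac d{dt}+\chi_2\Big)\hat y=q.$$

The resulting cycle has nontrivial multipliers $e^{-\chi_iT_0}$, $i=0,1,2$, and

$$g_j=\frac{e^{-\chi_1jT_0}-e^{-\chi_2jT_0}}{\chi_2-\chi_1}>0.$$

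Thus (H2) holds.

On the Van der Pol cycle, $\dot q$ has exactly two zeros per period, both simple. For a nonzero analytic periodic function $z$, Rolle's theorem applied to $e^{\chi t}z$ shows that $\dot z+\chi z$ has at least as many zeros per period as $z$, counted with multiplicity. Applying this twice shows that $\dot{\hat y}$ has at most two zeros. It has zero mean, so it has exactly two, and both are simple. This proves (H1).

The cycle is hyperbolic, so it persists for small $AM$, together with its unique nondegenerate maximum and its simple dominant multiplier. The spectral gap makes the convergence $g_j/\lambda^j\to g$ uniform in small $AM$. Positivity for large $j$ follows from this, and for the remaining finitely many $j$ it follows by continuity. ∎

## Appendix B Proof of Lemma 2

The inequality $p>1/2$ follows from $\arctan(s)/s>1/(1+s^2)$.

For any $p_0>1/2$, define $H$ by (6) with $p_0$ in place of $p_c$. By (5), $p-p_0$ has the sign of $\kappa H-1$. Also $H(0^+)=1$ and $H(\infty)=0$. The function $H_1=(2p_0-1)s^2H'$ satisfies

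$$H_1(0)=0,\qquad H_1(\infty)=-\pi p_0,\qquad H_1'=\frac{2s^2\big[(3-2p_0)-(1+2p_0)s^2\big]}{(1+s^2)^3}.$$

For $p_0=3/2$, this shows that $H<1$, so $p<3/2$.

For $p_0<3/2$, it shows that $H$ rises to a single maximum and then falls to zero. Together with the limits of $p$, which are read from (5), this gives part 3. When $\kappa=1$, it also shows that each level $p_0\in(1/2,3/2)$ is attained exactly once. This gives part 2.

Next put

$$\Theta=\frac{2\kappa s^2}{(1-\kappa+s^2)(1+s^2)}\in(0,2).$$

Differentiation of (4) and (5) gives

$$\frac{d\log p}{d\log s}=1+\Theta-2p,\qquad \frac{d\log J'}{d\log s}=\Theta-1.$$

The first expression lies in $(-2,2)$, and $h\propto s^2$, which completes part 1.

Finally, $\Theta\le2\kappa/(1+\sqrt{1-\kappa})^2$. This is at most $1$ when $\kappa\le8/9$, that is, when $f\ge a/8$. Hence $J'$ is nonincreasing, which proves part 4. ∎
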